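\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}
\title[Exceptional sets for packing dimension]{An asymptotically sharp exceptional set estimate for packing dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}
\newcommand{\Bd}{\overline{\dim}_{\mathrm{B}}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\begin{abstract}
Fix $0<t<2$. For a Borel set $K\subset\R^2$ with $\Hd K\ge t$, let $E_s(K)$ consist of the unit vectors $e$ with $\Pd\pi_e(K)\le s$. I prove that, as $s\searrow t/2$, the supremum of $\Hd E_s(K)$ over all such sets is
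\[ \frac{(2s-t)^2}{1+\min\{t,2-t\}}+O_t\big((2s-t)^{2+c}\big), \]
where $c>0$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

In how many directions can a planar set of given Hausdorff dimension have a projection which is small at \emph{every} scale? Write $\pi_e(x)=x\cdot e$, let $\Pd$ denote packing dimension, and put
\begin{align*}
E_s(K)&:=\{e\in S^1:\Pd\pi_e(K)\le s\},\\
\Phi(s,t)&:=\sup\{\Hd E_s(K):K\subset\R^2\text{ Borel},\ \Hd K\ge t\}.
\end{align*}
The range of interest is $t/2<s<\min\{t,1\}$.

Kaufman's theorem \cite{Ka} gives $\Phi(s,t)\le s$, and Bourgain's projection theorem \cite{Bo} gives $\Phi(s,t)\to0$ as $s\searrow t/2$. Orponen \cite{O2} proved that $\Hd E_s(K)\le s-\epsilon(s)$ whenever $\mathcal H^1(K)>0$ and $1/2<s<1$. Later progress came from the corresponding problem for the Hausdorff dimension of projections. After work of Orponen and Shmerkin \cite{OS1,OS2}, Ren and Wang \cite{RW} settled that problem by proving a conjecture of Oberlin \cite{Ob}. Their theorem implies
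\begin{equation}\label{RW} \Phi(s,t)\le 2s-t. \end{equation}
I know of no better published bound; see the survey \cite[Section 3.2]{Fa}.

The bound \eqref{RW} would be sharp if $\Pd$ were replaced by $\Hd$. At a single scale, it cannot be improved even for almost Ahlfors regular sets \cite{OR}. On the other hand, if $K$ is Ahlfors regular, then the directions with $\Bd\pi_e(K)<\min\{\Hd K,1\}$ form a set of dimension zero \cite{O3}, and even a countable set \cite{Wu}. It is suggested in \cite{O3} that dimension zero might be the answer for all compact sets.

The truth lies between these two possibilities. The main result identifies it to leading order, for every $t$.

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. If $0<t<2$ and $t/2<s<\min\{t,1\}$, then
\[ \frac{(2s-t)^2}{1+\min\{t,2-t\}}\le\Phi(s,t)\le\frac{(2s-t)^2}{1+\min\{t,2-t\}}+C_t(2s-t)^{2+c}. \]
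\end{thm}

In the setting of \cite{O2}, where $\mathcal H^1(K)>0$, this reads
\[ \Hd\{e\in S^1:\Pd\pi_e(K)\le s\}\le 2(s-\tfrac12)^2+C(s-\tfrac12)^{2+c}, \]
and the constant $2$ is optimal. The lower bound in Theorem \ref{main} comes from compact sets with $\mathcal H^t(K)>0$ and $\Bd K=t$, and it concerns the upper box dimension of the projections. So it also answers the question from \cite{O3} in the negative.

Theorem \ref{main} does not determine $\Phi(s,t)$ for any fixed $s$. Its upper bound improves on \eqref{RW} only when $2s-t$ is below a threshold depending on $t$.

\subsection{Outline of the proof}
Put $\epsilon=2s-t$. Let $A\subset[0,\infty)$ be the set of those $u$ for which a projection of $K$ branches fully at scale $2^{-u}$. Let $B$ and $\Theta$ be the sets of scales where the fibres and the exceptional directions branch. Section \ref{sec:general} shows that, roughly,
\[ B+\Theta\subset A. \]
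The densities of $A$ and $B$ differ by at most $\epsilon$. By Mann's theorem $\Theta$ then has lower density at most $\epsilon$, with equality for periodic patterns. But carries force $A$ to consist of longer and longer intervals, so the pattern has to change its period infinitely often. During a change, $\Theta$ must respect two periods, and it behaves like a planar figure. Section \ref{sec:scales} locates a change in which the two periods are well separated. Section \ref{sec:end} applies a Brunn--Minkowski type inequality at two moments of that change. Together, the two inequalities bound the area of the figure by that of a certain kite. Section \ref{sec:product} shows that the kite occurs.

The proof of the inclusion adapts the commutator idea of Einsiedler and Katok \cite{EK}. Branching scales have been compared in projection problems before, through inverse theorems such as Hochman's \cite{Ho}; see \cite{O3,Wu}. The two inequalities in Section \ref{sec:end} are modelled on Bonnesen's form of the planar Brunn--Minkowski inequality. The example develops the single-period digit construction of Orponen and Ren \cite{OR}.

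\section{Preliminaries and Mann's theorem}

Throughout,
\[ \epsilon:=2s-t,\qquad t_*:=\min\{t,2-t\}. \]
I parametrise projections as $\pi_\theta(x,y)=x+\theta y$. Logarithms are in base $2$. The notation $|\cdot|$ means Lebesgue measure, or cardinality for sets of integers. The dyadic interval or square of side $2^{-n}$ containing $x$ is $D_n(x)$. For a function $g$ of one variable, write
\[ g_m(u):=\frac1m\int_u^{u+m}g,\qquad g_0:=g,\qquad \|g\|_R:=\frac1R\int_0^R|g|. \]

Mann's theorem \cite{Ma} states the following. If $S,T$ are sets of non-negative integers containing $0$, if $\gamma\le1$, and if $|S\cap[1,r]|+|T\cap[1,r]|\ge\gamma r$ for $r=1,\dots,n$, then $|(S+T)\cap[1,n]|\ge\gamma n$. Discretising at a fine scale gives a version for compact sets $S,T\subset[0,\infty)$. Suppose that $\sigma,\lambda>0$ and $\sigma+\lambda\le1$, and that $|S\cap[0,r]|\ge\sigma r$ and $|T\cap[0,r]|\ge\lambda r$ for $0\le r\le L$. Then
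\begin{equation}\label{mann} |(S+T)\cap[0,L]|\ge(\sigma+\lambda)L. \end{equation}
I will use the following localised form.

\begin{lemma}\label{localMann}
Let $0<\zeta,\lambda\le\frac12$ and $\chi(x):=\min\{1,x/\zeta,(1-x)/\zeta\}$. Let $I,J$ be intervals and $0<m\le|J|\le|I|$. Let $S\subset I$, $T\subset J$ and $S'\supset S+T$ be measurable, with $|T|\ge\lambda|J|$. Then
\[ |S'|\ge|S|+\lambda\int_I\chi\circ(1_S)_m-\frac{C\lambda}{\zeta}\Big(\lambda+\sqrt{m/|J|}\Big)|I|. \]
\end{lemma}

\begin{proof}
By approximation, assume that $T$ is compact and $S$ is a finite union of closed intervals. Put $\delta=\sqrt{m/|J|}$ and $\lambda'=(1-\delta)\lambda$. Since $|S'|\ge|S|$, one may assume $\delta\le\frac12$.

Take $J=[0,|J|]$, and let $w_0\in J$ minimise $|T\cap[0,w]|-\lambda'w$. Then $|T\cap[w_0,w_0+r]|\ge\lambda'r$ for $r\le|J|-w_0$. Also $|T\cap[w_0,|J|]|\ge\delta\lambda|J|$, so the same inequality holds for all $r\le\delta|J|$. Translate $T$ so that $w_0=0\in T$.

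Split $I$ into intervals $I'$ of length between $\delta|J|/2$ and $\delta|J|$. On each $I'$, take the greatest convex minorant of $x\mapsto|S\cap(-\infty,x]|$. Let $F$ be one of its linear pieces, with slope $\sigma$. Then $S$ has density $\sigma$ in $F$, and density at least $\sigma$ in every initial segment of $F$. If $0<\sigma\le1-\lambda$, then \eqref{mann} gives
\[ |(S+T)\cap F|\ge|S\cap F|+\lambda'|F|. \]
On the other pieces, use $S+T\supset S$. These pieces form an initial interval in which $S$ is null, and a final interval in which $S$ has density above $1-\lambda$. The integral of $\chi\circ(1_S)_m$ over these two intervals is $\lesssim\zeta^{-1}(m+\lambda|I'|)\lesssim\zeta^{-1}(\delta+\lambda)|I'|$. Now sum over $I'$.
\end{proof}

Green's removal lemma \cite{Gr} concerns three subsets of an abelian group of order $N$. If they contain $o(N^2)$ solutions of $v+w=u$, then all solutions can be destroyed by deleting $o(N)$ elements. Discretising at a fine scale gives the next statement.

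\begin{lemma}\label{removal}
For every $\delta>0$ there is $\eta>0$ such that the following holds. Let $B,T,C\subset[0,L]$ be finite unions of intervals with $\int_T|(B+w)\cap C|\,dw\le\eta L^2$. Then one can delete measure at most $\delta L$ from each set so that $(B+T)\cap C=\emptyset$.
\end{lemma}

The last preliminary is a standard packing argument.

\begin{lemma}\label{chain}
Let $T$ be a subset of positive measure of an interval $J$, and let $0\le y\le|J|$. There is a chain $0=y_0,\dots,y_n=y$ in $[0,|J|]$ with steps in $T-T$ and $n\le4|J|/|T|$.
\end{lemma}

\begin{proof}
Chains exist, because $T-T$ is a neighbourhood of $0$. In a shortest chain, the sets $y_{2i}+T$ are disjoint, and they lie in an interval of length $2|J|$.
\end{proof}

\section{Product sets}\label{sec:product}

This section proves the lower bound in Theorem \ref{main}.

\begin{proposition}
Let $t/2<s<\min\{t,1\}$. There are compact sets $K\subset\R^2$ and $E\subset[0,1]$ such that $\mathcal H^t(K)>0$, $\Bd K=t$, $\Hd E\ge\epsilon^2/(1+t_*)$, and $\Bd\pi_\theta(K)\le s$ for all $\theta\in E$.
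\end{proposition}

\begin{proof}
\emph{The kite.} Let $\omega=(1,\lambda)$ or $(\lambda,1)$, with $0\le\lambda\le1$. Let $Q_\omega$ be the quantile function of $\omega\cdot U$, where $U$ is uniform on $[0,1]^2$. Its derivative
\[ Q_\omega'(x)=\max\Big\{1,\sqrt{\lambda/(2x)},\sqrt{\lambda/(2-2x)}\Big\} \]
is convex, so $Q_\omega(s)-Q_\omega(t-s)\ge\epsilon Q'_\omega(t/2)=\epsilon\max\{1,\sqrt{\lambda/t_*}\}$. Let $\Lambda$ be the convex quadrilateral with vertices
\[ (0,0),\quad(\epsilon,0),\quad\tfrac{\epsilon}{1+t_*}(1,1),\quad(0,\epsilon). \]
Its area is $\kappa:=\epsilon^2/(1+t_*)$. For $t_*\le\lambda\le1$ one has $(1+\lambda)/(1+t_*)\le\sqrt{\lambda/t_*}$. Checking the vertices therefore gives
\begin{equation}\label{kite} Q_\omega(t-s)+\omega\cdot z\le Q_\omega(s),\qquad z\in\Lambda. \end{equation}

\emph{The digits.} Put $M_k=2^{k^2}$ and $R_k=2^kM_{k+1}$. Write $z_k(u)=(\{u/M_k\},\{u/M_{k+1}\})$, where braces denote fractional parts. The $k$th \emph{epoch} is $(R_{k-1},R_k]$. In this epoch let $\omega(n)=(1,0)$ until $n=2^{k/2}M_{k+1}$. After that, let $\omega(n)$ move through $(1,1)$ to $\omega(R_k)=(0,1)$ along two segments, at constant speed in $\log n$. For $n$ in the $k$th epoch, put $\ell_n(u)=\omega(n)\cdot z_k(u)$. Three facts are immediate.
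\begin{itemize}
\item Each $\ell_n$ is subadditive.
\item The definitions match at the ends of the epochs. Hence, for fixed $\delta>0$ and $\delta R\le n\le R$, the functions $\ell_n-\ell_R$ and $Q_{\omega(n)}-Q_{\omega(R)}$ are uniformly $o(1)$ as $R\to\infty$.
\item The function $\ell_R$ has period $o(R)$. Its distribution over a period is within $o(1)$ of that of $\omega(R)\cdot U$, whose density is at most $1$.
\end{itemize}
Consequently, the sets of positive integers
\[ A=\{n:\ell_n(n)\le Q_{\omega(n)}(s)\},\qquad B=\{n:\ell_n(n)\le Q_{\omega(n)}(t-s)\} \]
have densities $s$ and $t-s$.

Let $\Theta$ consist of those $n$ with $z_k(n)\in\Lambda$, where $k$ is the epoch of $n$. In a block of $M_k$ consecutive integers of this epoch, starting at a multiple of $M_k$, the density of $\Theta$ is within $o(1)$ of the width of $\Lambda$ at height $\{n/M_{k+1}\}$. This width is a non-increasing function of the height, with mean $\kappa$, and the epoch starts at height $o(1)$. So $\Theta$ has density at least $\kappa-o(1)$ in every initial segment of the epoch, up to an error of $O(M_k)=o(R_{k-1})$ elements. Thus $\Theta$ has lower density at least $\kappa$.

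For a set $S$ of positive integers, let $X_S=\{\sum_{n\in S}x_n2^{-n}:x_n\in\{0,1\}\}$. Put $K=X_A\times X_B$ and $E=X_\Theta$. Then $\Hd K=\Bd K=t$ and $\Hd E\ge\kappa$.

\emph{The projections.} Fix $\delta>0$ and a large integer $R$, in the $k$th epoch. If $w\in\Theta\cap[1,R]$, then $z_k(w)$ is within $o(1)$ of $\Lambda$. Indeed, if $w$ lies in an earlier epoch, then the first coordinate of $z_k(w)$ is at most $\epsilon+o(1)$ and the second is $o(1)$. By \eqref{kite} and subadditivity, a set of the form
\[ S=\{u\le R:\ell_R(u)\le Q_{\omega(R)}(s)+o(1)\} \]
contains all elements up to $R$ of $A\cap[\delta R,R]$ and of $(B\cap[\delta R,R])+\Theta$. Let $S^+$ be the set of $j\ge1$ such that $[j,j+2\log R]$ meets $S$. For $j\le u$ one has $\ell_R(j)\le\ell_R(u)$, unless $(j,u]$ contains a multiple of $M_k$. Since $\log R=o(M_k)$, it follows that $|S^+|\le(s+o(1))R$.

Fix $\theta\in E$, and fix the first $\delta R$ digits of $x\in X_A$ and $y\in X_B$. The remaining digits contribute
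\[ \sum_{u\in S}a_u2^{-u}+O(R2^{-R}) \]
to $x+\theta y$, where the $a_u$ are integers in $[0,R]$. The sum is bounded, and its binary digits after the point vanish outside $S^+$. So $\pi_\theta(K)$ is covered by $\lesssim R\,4^{\delta R}2^{(s+o(1))R}$ intervals of length $2^{-R}$. Letting $\delta\to0$ gives $\Bd\pi_\theta(K)\le s$.

Finally, add to $A$ a set of density zero so that $|A\cap[1,R]|+|B\cap[1,R]|\ge tR$ for all large $R$. This is possible because $s<1$. It gives $\mathcal H^t(K)>0$, and it changes the covering numbers only by factors $2^{o(R)}$.
\end{proof}

\section{General sets}\label{sec:general}

The next proposition turns the upper bound into a problem about sets of scales. A parameter is called \emph{large} if it exceeds a threshold depending on $K,s,t,\alpha,\eta$.

\begin{proposition}\label{law}
Let $K$ be Borel with $\Hd K\ge t$, let $0<\alpha<\Hd E_s(K)$, and let $\eta>0$ be much smaller than $\alpha$ and $\epsilon$. There are a probability measure $\nu$ and locally finite unions of intervals $\bA,\Theta_\theta\subset[0,\infty)$ with the following properties, in which the implicit constants are absolute.

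First, write $\ba=1_{\bA}$. For every $y_0>0$,
\begin{equation}\label{long} \limsup_{R\to\infty}\sup_{0\le y\le y_0}\|\ba(\cdot+y)-\ba\|_R\lesssim\epsilon. \end{equation}

Second, let $W\le R$ be large. For all $\theta$ outside a set of $\nu$ measure $1/100$, there are finite unions of intervals $A,B\subset[0,R]$ and a number $w_0\in[0,\epsilon R]$ such that
\begin{enumerate}
\item[(i)] $|\Theta_\theta\cap[0,W]|\ge(\alpha-O(\eta))W$;
\item[(ii)] $|A|\le(s+O(\eta))R$ and $|B|\ge(t-s-O(\eta))R$;
\item[(iii)] $\int_{\Theta_\theta\cap[0,W]}|((B+w)\cap[0,R])\setminus A|\,dw\le\eta RW$;
\item[(iv)] both $A$ and $B+w_0$ differ from $\bA\cap[0,R]$ by measure $\lesssim\epsilon R$.
\end{enumerate}
\end{proposition}

The sets $A$ and $B$ depend on $W,R,\theta$. It is important that the \emph{pattern} $\bA$ does not.

\subsection{Reduction to box dimension}
The reduction follows \cite[Lemma 4.5]{O1}. Take a $(t-\eta)$-Frostman measure $\mu$ with compact support in $K$. For $e\in E_s(K)$, Baire's theorem gives a rational disc $U$ meeting $\spt\mu$ with $\Bd\pi_e(U\cap\spt\mu)<s+\eta$. Use countable stability to fix $U$ and the scale below which the covering bound holds, and restrict $\mu$ to $U$. After a similarity, Frostman's lemma gives probability measures $\mu$ on $[0,1)^2$ and $\nu$ on $[0,1)$ with
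\[ \mu(B(p,r))\lesssim_\mu r^{t-\eta},\qquad\nu(B(\theta,r))\lesssim_\nu r^\alpha, \]
such that $\pi_\theta(\spt\mu)$ is covered by $2^{(s+\eta)R}$ intervals of length $2^{-R}$, for all large integers $R$ and all $\theta\in\spt\nu$.

\subsection{Fixing the branching of $\mu$}
Let $k$ be a big integer. The intervals $[jk,(j+1)k)$ are called \emph{blocks}, and $\Delta_jg:=g((j+1)k)-g(jk)$. One may assume that $W$ and $R$ are multiples of $k$.

Let the \emph{type} of a point $p$ be the sequence $\lceil-\log\mu(D_{jk}(p))\rceil$, $j\le R/k$. For $\mu$ almost every $p$, the last term is at most $3R$ once $R$ is big enough. There are at most $(Ck)^{R/k}$ types with this property. By the Borel--Cantelli lemma, there is a point $p_0$ such that, for every big $k$ and all sufficiently big $R$, the set $P$ of points with the type of $p_0$ satisfies $\mu(P)\ge2^{-R/\sqrt k}$. Put
\[ f(n):=\lceil-\log\mu(D_n(p_0))\rceil,\qquad\mu':=\mu|_P/\mu(P),\qquad f^p(n):=-\log\mu'(D_n(p)). \]

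From now on $(p,\theta)$ is random with law $\mu'\times\nu$, and I write $p=(x,y)$ and $z=\pi_\theta(p)$. A square of level $jk$ has at most $2^{\Delta_jf+1}$ subsquares of level $(j+1)k$ which meet $P$. Hence $\E\,2^{\Delta_jf^p-\Delta_jf}\le2$, and so $\E(\Delta_jf^p-\Delta_jf)_+\lesssim1$. Since also $f^p(R)\ge f(R)-1-R/\sqrt k$,
\begin{equation}\label{types} \E\sum_{j<R/k}|\Delta_jf^p-\Delta_jf|\lesssim R/\sqrt k. \end{equation}

\subsection{Smoothed projections}
For $J\subset[0,1)$ with $\mu'(\R\times J)>0$, define
\[ \varrho^u_{\theta,J}(\zeta):=\int_{\R\times J}2^{u-1}\exp(-2^u|\zeta-\pi_\theta(q)|)\,d\mu'(q). \]
I often drop $\theta$, and I drop $J$ when $J=[0,1)$. The function $\varrho^u_J$ has integral $\mu'(\R\times J)$, and $\ln\varrho^u_J$ is $2^u$-Lipschitz. If the functions $\ln\Psi_J$ are $4\cdot2^u$-Lipschitz, then for fixed $\theta$ and $v$,
\begin{equation}\label{rule} \E\,\Psi_{D_v(y)}(z)\lesssim\sum_J\int\Psi_J\,\varrho^u_J, \end{equation}
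where $J$ runs over the dyadic intervals of level $v$. Define
\[ \phi(u):=\log\varrho^u(z),\qquad\psi(v):=-\log\varrho^R_{D_v(y)}(z),\qquad h(w):=-\log\nu(D_w(\theta)). \]
Then $\Delta_i\phi\le k$ and $\E\,2^{\Delta_lh}\le2^k$. Also $\E\,2^{\Delta_j\psi}\lesssim2^k$ by \eqref{rule}.

Fix $i<R/k$, and write
\[ \Delta=2^{-ik},\quad\delta=2^{-k}\Delta,\quad F_J=\varrho^{ik}_J,\quad r_J=\varrho^{(i+1)k}_J/F_J\le2^k. \]
Thus $r(z)=2^{\Delta_i\phi}$. On an interval $I$ of length $\sim\Delta$, the function $F_J$ is comparable to a constant, and comparing kernels gives $\int_I\varrho_J^{(i+1)k}\lesssim\int_IF_J$. Hence
\begin{equation}\label{mean} \int_Ir_J\lesssim\Delta. \end{equation}

The first lemma says that a typical projection retains half of the branching of $\mu'$.

\begin{lemma}\label{half}
$\E\big(\Delta_i\phi-k+\tfrac12\Delta_if^p\big)_+\lesssim_{\nu,\alpha}1$.
\end{lemma}

\begin{proof}
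Let $Q=D_{ik}(p)$, let $\mu_Q$ be the normalised restriction of $\mu'$ to $Q$, and put
\[ m_\theta(p)=\mu_Q\big(\pi_\theta^{-1}(D_{(i+1)k}(z))\big). \]
Summing over the dyadic $\delta$-intervals which meet $\pi_\theta(Q)$, and using \eqref{mean}, gives $\E[2^{-k}r(z)/m_\theta(p)]\lesssim1$.

For fixed $Q$ and $\lambda\ge0$, let $G_\theta$ be the set of $p\in Q$ with $m_\theta(p)^2\ge4^\lambda\mu_Q(D_{(i+1)k}(p))$. The intersection of two $\delta$-tubes with slopes $\theta,\theta'$ meets $\lesssim|\theta-\theta'|^{-1}$ dyadic $\delta$-squares. If such a square contains a point of $G_\theta\cap G_{\theta'}$ lying in both tubes, then its $\mu_Q$ measure is at most $4^{-\lambda}$ times the product of the measures of the tubes. Summing over pairs of tubes yields $\mu_Q(G_\theta\cap G_{\theta'})\lesssim4^{-\lambda}/|\theta-\theta'|$. By Cauchy--Schwarz and the Frostman condition,
\[ \Big(\int\mu_Q(G_\theta)\,d\nu\Big)^2\le\iint\mu_Q(G_\theta\cap G_{\theta'})\,d\nu\,d\nu\lesssim_\nu2^{-\alpha\lambda}. \]
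The quantity in the lemma is the logarithm of the product of $2^{-k}r(z)/m_\theta(p)$ and $m_\theta(p)\mu_Q(D_{(i+1)k}(p))^{-1/2}$. Both factors have polynomially decaying tails, which proves the lemma.
\end{proof}

\subsection{The commutator}
For dyadic intervals $L$ of level $(j+6)k$, let $\hat L$ be the ancestor of level $jk$. Put
\[ e_{i,j}:=\int\sum_L\int|r_{\theta,L}-r_{\theta,\hat L}|\,F_{\theta,L}\,d\zeta\,d\nu(\theta). \]
Give the triples $(\theta,\zeta,y)$ the law for which $\{y\in J\}$ carries the measure $F_{\theta,J}(\zeta)\,d\zeta\,d\nu(\theta)$. Then $j\mapsto r_{\theta,D_{jk}(y)}(\zeta)$ is a martingale bounded by $2^k$. Its increments are orthogonal, so
\begin{equation}\label{mart} \sum_je_{i,j}^2\le6\cdot4^k. \end{equation}

\begin{lemma}\label{comm}
If $j+l\in\{i+1,i+2\}$, then the probability that $\Delta_i\phi$, $\Delta_j\psi$ and $\Delta_lh$ are all at least $\sqrt k$ is $\lesssim2^{-\sqrt k/2}+2^{12k}e_{i,j}$.
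\end{lemma}

\begin{proof}
Let $J\supset J'\supset L$ be the dyadic intervals containing $y$ of levels $jk$, $(j+1)k$ and $(j+6)k$. Let $H\supset H'$ be those containing $\theta$ of levels $lk$ and $(l+1)k$. By \eqref{rule}, the random variables
\[ \frac{r(z)}{r_J(z)},\qquad\frac{F_{J\cap3J'}(z)}{F_J(z)}\cdot\frac{\varrho_J^R(z)}{\varrho_{J'}^R(z)},\qquad2^{-6k}\frac{F_J(z)}{F_L(z)} \]
have expectation $\lesssim1$. So does $\nu(3H')/\nu(H')$. Next, let
\[ \mathcal E(p,\theta):=\sum_{L'\subset J}\frac{F_{L'}(z)}{F_J(z)}\cdot\frac1\Delta\int_{|\zeta-z|\le4\Delta}|r_{L'}-r_J|\,d\zeta, \]
where $L'$ has level $(j+6)k$. For $|\zeta-z|\le4\Delta$ one has $F_{L'}(z)/F_J(z)\sim F_{L'}(\zeta)/F_J(\zeta)$. Also, the points of $\R\times J$ which project into $B(\zeta,4\Delta)$ have $\mu'$ measure $\lesssim\Delta F_J(\zeta)$. Hence $\E\,\mathcal E\lesssim e_{i,j}$. The average of $\mathcal E(p,\cdot)$ over $H$ has the same expectation as $\mathcal E$.

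By Markov's inequality, outside a set of the permitted probability, the event in the lemma implies
\[ r_J(z)\ge2^{\sqrt k/2},\quad F_{J\cap3J'}(z)\le\tfrac12F_J(z),\quad F_L(z)\ge2^{-7k}F_J(z),\quad\nu(3H')\le\tfrac12\nu(H), \]
and also that $\mathcal E(p,\theta)$ and the average of $\mathcal E(p,\cdot)$ over $H$ are at most $2^{-12k}$. I show that this is impossible when $k$ exceeds an absolute constant.

Choose $\theta'\in H\setminus3H'$ with $\mathcal E(p,\theta')\le2\cdot2^{-12k}$. Choose $L'\subset J\setminus3J'$ with $F_{L'}(z)\ge2^{-7k}F_J(z)$, and a point $y'\in L'$. Put $\vartheta=\theta'-\theta$ and $d=\vartheta(y'-y)$. Then
\[ 2^{-4k}\Delta\le|d|\le\delta. \]
Since $|\vartheta||J|\le\delta$, the weights $F_L/F_J$ and $F_{L'}/F_J$ in $\mathcal E(p,\theta')$ are comparable to those in $\mathcal E(p,\theta)$. On $\R\times L$ one has $\pi_{\theta'}=\pi_\theta+\vartheta y+O(2^{-6k}\delta)$, so
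\[ r_{\theta',L}(\zeta+\vartheta y)=r_{\theta,L}(\zeta)+O(2^{-5k}). \]
The same holds with $L',y'$ in place of $L,y$. Therefore consecutive terms in the list
\begin{gather*}
r_{\theta,J}(\zeta),\quad r_{\theta,L}(\zeta),\quad r_{\theta',L}(\zeta+\vartheta y),\quad r_{\theta',J}(\zeta+\vartheta y),\\
r_{\theta',L'}(\zeta+\vartheta y),\quad r_{\theta,L'}(\zeta-d),\quad r_{\theta,J}(\zeta-d)
\end{gather*}
differ by $\lesssim2^{-5k}\Delta$ in $L^1(B(z,3\Delta))$. Iterating, for integers $0\le n\le\Delta/|d|$,
\[ \int_{B(z,\delta)}|r_J(\zeta)-r_J(\zeta-nd)|\,d\zeta\lesssim2^{4k}2^{-5k}\Delta=\delta. \]
Average over these $n$. The intervals $B(z-nd,\delta)$ have overlap $\lesssim\delta/|d|$, so \eqref{mean} gives $\int_{B(z,\delta)}r_J\lesssim\delta$. Hence $r_J(z)\lesssim1$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{law}}
Define the following unions of blocks:
\begin{itemize}
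\item $\bA$ consists of the blocks with $\Delta_jf\ge k$;
\item $\Theta_\theta$ consists of the blocks with $\Delta_lh\ge\sqrt k$;
\item $A$ consists of the blocks in $[0,R]$ with $\Delta_i\phi<\sqrt k$;
\item $B'$ consists of the blocks in $[0,R]$ with $\Delta_j\psi\ge\sqrt k$.
\end{itemize}
Let $B=(B'-2k)\cap[0,R]$. If $k$ is big enough, and $W$ is big enough in terms of $k$, then all the statements below hold together with probability at least $99/100$.

Since $h(W)\ge\alpha W-O_\nu(1)$ and $\E(\Delta_lh-k)_+\lesssim1$, property (i) holds. It also holds with $\eta W$ in place of $W$.

The covering bound for $\pi_\theta(\spt\mu)$ gives $\phi(R)\ge(1-s-3\eta)R$, while $\phi(0)\le0$. So the numbers $a_i:=k-\Delta_i\phi\ge0$ satisfy $\sum a_i\le(s+3\eta)R$. Since $a_i>k-\sqrt k$ on $A$, the first part of (ii) follows. The Frostman condition gives $\psi(R)\ge(t-1-2\eta)R$, and $\psi(0)=-\phi(R)$. Thus $\sum\Delta_j\psi\ge(t-s-5\eta)R$. As $\E(\Delta_j\psi-k)_+\lesssim1$, the second part of (ii) follows.

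Suppose that $v\in B$, $w\in\Theta_\theta$ and $v+w\in[0,R]\setminus A$. Then the blocks $i,j,l$ containing $v+w$, $v+2k$ and $w$ realise the event in Lemma \ref{comm}. For fixed $i$ and $w\le W$, the index $j$ takes $\lesssim W/k$ values. By \eqref{mart} and Cauchy--Schwarz, the integral in (iii) has expectation
\[ \lesssim\big(2^{-\sqrt k/2}+2^{13k}\sqrt{k/W}\big)RW. \]
So the integral is at most $\eta^4RW$, which gives (iii). It also gives a point $w_0\in\Theta_\theta\cap[0,\eta W]$ with $|(B+w_0)\setminus A|\lesssim\eta R$. In particular $|A|\ge(t-s-O(\eta))R$, and $|A\triangle(B+w_0)|\lesssim\epsilon R$.

Lemma \ref{half} and \eqref{types} give $\sum(\frac12\Delta_if-a_i)_+\le\eta R$. Trivially also $\sum(k1_A(ik)-a_i)_+\le\eta R$. The three sums $\sum a_i$, $\frac12f(R)$ and $|A|$ are therefore all equal to $(t/2+O(\epsilon))R$, and
\begin{equation}\label{pattern} \sum_{i<R/k}\big|\tfrac12\Delta_if-k1_A(ik)\big|\lesssim\epsilon R. \end{equation}
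This gives (iv).

Finally, keep $\bA$ fixed and repeat the argument with a multiple $k'\ge y_0/\epsilon$ of $k$. For big $R$ it produces a union $A'$ of $k'$-blocks, with $|A'|=(t/2+O(\epsilon))R$. By \eqref{pattern}, the function $f$ increases by $\lesssim\epsilon R$ on $[0,R]\setminus A'$. So $|(\bA\cap[0,R])\setminus A'|\lesssim\epsilon R$. Comparing measures, $A'$ differs from $\bA\cap[0,R]$ by $\lesssim\epsilon R$. This proves \eqref{long}. \qed

\section{Choosing the scales}\label{sec:scales}

It remains to prove the upper bound in Theorem \ref{main}. One may assume that $\epsilon$ is small in terms of $t$, and that $\epsilon^2/2\le\alpha<\Hd E_s(K)$. Apply Proposition \ref{law} with $\eta\le\epsilon^{100}$ so small that $\sqrt\eta$ is admissible in Lemma \ref{removal} for $\delta=\epsilon^{11}$.

From now on, implicit constants may depend on $t$. Put
\[ b:=t/2,\qquad\rho:=\epsilon^c. \]
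The notation $X\lessapprox Y$ means $X\lesssim\rho^{-C}Y$. The symbol $\oo$ denotes a quantity which is $\lessapprox\epsilon^{c'}$, and which may change from line to line. Here $C,c'>0$ are absolute constants independent of $c$. Only finitely many such estimates occur, so one can choose $c$ so small that always $\oo\le\rho^3$. The averaging lengths, denoted by $m,n,M$ with or without decorations, are always rounded to powers of two. The parameter $R$ will be called the \emph{time}.

By (ii) and (iv), $|\bA\cap[0,R]|=(b+O(\epsilon))R$ for large $R$. Hence
\begin{equation}\label{regular} \|\ba_m-b\|_R\lesssim\epsilon(1+R/m). \end{equation}

\subsection{Almost periods}
Call $y\ge0$ an \emph{almost period at time $R$} if $\|\ba(\cdot+y)-\ba\|_{10R}\le C_1\epsilon$, where $C_1$ is a big absolute constant. A set is \emph{$R$-good} if the distance between any two of its points is an almost period at time $R$.

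\begin{lemma}\label{good}
Given large $W$ and at most three large times $R_i$, there is a set $T\subset[0,W]$ such that $|T|\ge\epsilon^2W/4$, $T\cap[0,\epsilon W]\ne\emptyset$, and $T\cap[0,R_i]$ is $R_i$-good for each $i$.
\end{lemma}

\begin{proof}
Choose one $\theta$ for which Proposition \ref{law} applies to all the pairs $(\min\{W,R_i\},30R_i)$, and for which (i) holds at $W$ and at $\epsilon W$. For each $i$, delete from $\Theta_\theta\cap[0,W]$ those $w\le R_i$ for which the integrand in (iii) exceeds $\epsilon R_i$. This deletes measure $\lesssim\eta W/\epsilon$. Let $T$ be what remains.

Fix $i$, and write $\simeq$ for agreement up to $O(\epsilon R_i)$ in $L^1(dv)$ on $[0,20R_i]$ or a subinterval. By (iv), $1_B(v)\simeq\ba(v+w_0)$. For $w\in T\cap[0,R_i]$, the function $1_B(v)$ is bounded by $\ba(v+w)$ up to such an error. The integrals of these two functions agree up to $O(\epsilon R_i)$, so $1_B(v)\simeq\ba(v+w)$. If $w$ and $w+y$ lie in $T\cap[0,R_i]$, with $y\ge0$, then on $[0,10R_i]$
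\[ \ba(v+w_0)\simeq1_B(v)\simeq\ba(v+w+y)\simeq1_B(v+y)\simeq\ba(v+w_0+y). \]
Since $w_0\lesssim\epsilon R_i$, the number $y$ is an almost period.
\end{proof}

\begin{lemma}\label{tools}
Let $g=\varphi\circ\ba_n$, where $\varphi$ is $1$-Lipschitz and $0\le n\le R$.

\textup{(a)} If $0<y\le R$ is an almost period at time $R$, then $\|g\|_R\lesssim\|g\|_y+\epsilon R/y$.

\textup{(b)} Let $T$ be $R$-good, and let $T^*$ be its closed $m_*$-neighbourhood. Let $J$ be an interval with $0\le m_*\le|J|\le R$, and let $0\le m\le R$. Then, with the convention $0/0=0$,
\[ \|g_m(\cdot+y)-g_m\|_R\lesssim\Big(\epsilon+\frac{m_*}m\Big)\frac{|J|}{|T^*\cap J|},\qquad0\le y\le|J|. \]
\end{lemma}

\begin{proof}
An almost period moves $g$ and $g_m$ by $\lesssim\epsilon R$ in $L^1[0,2R]$. So the integrals of $|g|$ over $[0,y]$ and over $[jy,(j+1)y]$ differ by $\lesssim\epsilon R$ for $j\le R/y$. This gives (a). For (b), apply Lemma \ref{chain} to $T^*\cap J$. The length of each step is an almost period up to an error $2m_*$, and $g_m$ is $1/m$-Lipschitz.
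\end{proof}

If $m<m'$, then $\ba_{m'}$ is an average of translates of $\ba_m$. So, in the setting of (b) and for $m'\le|J|$,
\begin{equation}\label{band} \|\ba_m-\ba_{m'}\|_R\cdot|T^*\cap J|\lesssim(\epsilon+m_*/m)|J|. \end{equation}
In words, oscillation of the pattern between the lengths $m$ and $m'$ makes good sets sparse.

\subsection{A range of lengths without oscillation}

\begin{lemma}\label{free}
There are arbitrarily large $m$, $m'\sim\epsilon^{-1.4}m$ and $R_0\ge m'$ such that $\|\ba_{m'}-b\|_{R_0}\le\oo$, and
\begin{equation}\label{freeband} \|\ba_m(\cdot+y)-\ba_m\|_R\le\oo,\qquad0\le y\le m',\ R\ge R_0. \end{equation}
\end{lemma}

\begin{proof}
It suffices to find $m$, $m''\sim\epsilon^{-1.5}m$ and $R_0\ge m''$ such that
\[ \|\ba_{m''}-b\|_{R_0}\le\oo\quad\text{and}\quad\|\ba_m-\ba_{m''}\|_R\le\oo\ \text{ for all }R\ge R_0. \]
Indeed, $\ba_{m''}$ is $1/m''$-Lipschitz, so $m'\sim\epsilon^{0.1}m''$ then works.

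\emph{Case 1: every large time $R$ has an almost period in $[\epsilon^{0.9}R,\epsilon^{0.1}R]$.} Fix a large $R_0$, and let $\epsilon^{10}R_0\le n\le R_0$. Apply Lemma \ref{tools}(a) to $g=\ba_n-b$ until the time drops below $n$, and then use \eqref{regular}. This takes $O(1)$ steps, and gives $\|\ba_n-b\|_{R_0}\lesssim\epsilon^{0.1}$.

For $i=1,2,3$, let $n_i\sim\epsilon^{3i}R_0$ and $n_i'\sim\epsilon^{-1.5}n_i$. Suppose that for each $i$ there is a time $R_i\ge R_0$ with $\|\ba_{n_i}-\ba_{n'_i}\|_{R_i}\ge\epsilon^{0.1}$. Take $T\subset[0,R_0]$ from Lemma \ref{good}. By \eqref{band}, the $\epsilon n_i$-neighbourhood of $T$ has density $\lesssim\epsilon^{0.9}$ in every interval of length between $n_i'$ and $R_0$. Since $n'_{i+1}\le\epsilon n_i$, the three bounds multiply. So $|T|\lesssim\epsilon^{2.7}R_0$, a contradiction. Hence one of the pairs $(m,m'')=(n_i,n_i')$ works.

\emph{Case 2: arbitrarily large times $R$ have no such almost period.} For such an $R$, put
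\[ D=\epsilon^{0.9}R,\qquad R_0=\epsilon^{0.1}R,\qquad m\sim\epsilon^{0.75}D,\qquad m''\sim\epsilon^{-0.75}D. \]
Then $\|\ba_{m''}-b\|_{R_0}\le\oo$ by \eqref{regular}. Fix $R'\ge R_0$, and take $T\subset[0,R_0]$ from Lemma \ref{good} for the times $R$, $2D$ and $R'$. The diameter of $T$ is at most $D$, so $T\subset[0,2D]$. Also $|T|\gtrsim\epsilon^{1.2}D$.

Let $m_*\sim\epsilon^{0.99}D$. Since $|\ba-b|\gtrsim1$ everywhere, \eqref{regular} gives $\|\ba-\ba_{m_*}\|_{2D}\gtrsim1$. By \eqref{band}, the set $T$ has density $\lesssim\epsilon$ in every interval of length $m_*$. So its $m_*$-neighbourhood $T^*$ has measure $\gtrsim\epsilon^{0.2}D$. For dyadic $n\in[m,m'')$, apply \eqref{band} at time $R'$ to an interval $J\supset T^*$ of length $\max\{4D,2n\}$:
\[ \|\ba_n-\ba_{2n}\|_{R'}\lesssim\Big(\epsilon+\frac{m_*}n\Big)\frac{\max\{D,n\}}{\epsilon^{0.2}D}\lesssim\epsilon^{0.04}. \]
Summing over the $O(\log(1/\epsilon))$ values of $n$ completes the proof.
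\end{proof}

\subsection{Two critical times}
Fix $m,m',R_0$ from Lemma \ref{free}, and put $\gamma:=\ba_{m'}$. Let $x_0(R)$ and $x_1(R)$ be the proportions of $[0,R]$ on which $\gamma\le\rho$ and $\gamma\ge1-\rho$, respectively. These are continuous functions of $R$. Both are below $\rho$ at time $R_0$. By \eqref{long}, $\|\gamma-\ba\|_R\lesssim\epsilon$ for big $R$, so both eventually exceed $\rho$.

Let $R_2>R_0$ be the first time with $\min\{x_0,x_1\}=\rho$. Let $R_1\in[R_0,R_2]$ be the last time with $\max\{x_0,x_1\}\le\rho$. Then
\[ \max\{x_0,x_1\}=\rho\ \text{ at }R_1,\qquad\min\{x_0,x_1\}\le\rho\le\max\{x_0,x_1\}\ \text{ on }[R_1,R_2]. \]

\begin{lemma}\label{stat}
Let $M\sim\epsilon^{1.2}R_1$. Then $M>m'$. Moreover, for $R\in[R_1,R_2]$ and every $1$-Lipschitz $\varphi$,
\begin{equation}\label{stationary} \Big\|(\varphi\circ\gamma)_M-\frac1R\int_0^R\varphi\circ\gamma\Big\|_R\le\oo. \end{equation}
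\end{lemma}

\begin{proof}
Let $R\in[R_1,R_2]$. Since $\max\{x_0,x_1\}\ge\rho$, one has $\|\gamma-b\|_R\ge c_1\rho$ for some $c_1=c_1(t)>0$. In particular $m'\lessapprox\epsilon R$ by \eqref{regular}. Next, $\gamma$ has mean $b+O(\epsilon)$ on $[0,R]$, and $\min\{x_0,x_1\}\le\rho$. Therefore
\[ \|\ba-\gamma\|_R\ge\|\min\{\gamma,1-\gamma\}\|_R\gtrsim\rho. \]
By \eqref{freeband}, also $\|\ba-\ba_m\|_R\gtrsim\rho$.

Call a length $n\le R$ \emph{admissible at time $R$} if $\|\ba_n-b\|_R\le c_1\rho/2$. Then $n>m'$, since otherwise $\gamma$ would be an average of short translates of $\ba_n$. Moreover $\|\ba_{m'}-\ba_n\|_R\gtrsim\rho$.

Let $n$ be admissible and let $T$ be $R$-good. By \eqref{band}, the set $T$ has density $\lessapprox\epsilon$ in intervals of length $m$, and its $m$-neighbourhood has density $\lessapprox\epsilon$ in intervals of length $n$. So $T$ has density $\lessapprox\epsilon^2$ in intervals of length $n$. Consequently:
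\begin{equation}\label{spread}
\parbox{0.8\textwidth}{if $n\le W\le R$, and $T\subset[0,W]$ is $R$-good with $|T|\ge\epsilon^2W/4$, then the $n$-neighbourhood of $T$ has measure $\gtrapprox W$ in $[0,W]$.}
\end{equation}
Take $W=R$ here, apply Lemma \ref{tools}(b) with $J=[0,R]$, and average over $y$. For $g=\ba$ or $g=\varphi\circ\gamma$, and $n\le n'\le R$, this gives
\begin{equation}\label{flat} \Big\|g_{n'}-\frac1R\int_0^Rg\Big\|_R\lessapprox\epsilon+\frac n{n'}+\frac{n'}R. \end{equation}

Consider first the time $R_1$. The length $n\sim\epsilon^{0.9}R_1$ is admissible by \eqref{regular}. Apply Lemma \ref{good} and \eqref{spread} with $W=\epsilon^{0.5}R_1$. They give an almost period $y$ with $W\lessapprox y\le W$. By Lemma \ref{tools}(a) and \eqref{regular}, the length $n_1\sim\epsilon^{1.4}R_1$ is admissible at time $R_1$. In particular $M>n_1>m'$. By \eqref{flat}, the length $n_2\sim\epsilon^{1.3}R_1$ is also admissible at time $R_1$.

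Now let $R\in[R_1,R_2]$, and take $T\subset[0,\epsilon^{1.1}R_1]$ from Lemma \ref{good} for the times $R_1$ and $R$. Use \eqref{spread} at time $R_1$ with $n=n_1$, and then \eqref{band} at time $R$ with $m_*=n_1$. The result is
\[ \|\ba_{n_2}-\ba_M\|_R\le\oo. \]
If $n_2$ is admissible at time $R$, then \eqref{flat} gives $\|\ba_M-b\|_R\le\oo$. Hence $\|\ba_{n_2}-b\|_R\le\oo<c_1\rho/2$. By continuity in $R$, the length $n_2$ remains admissible on all of $[R_1,R_2]$. Now \eqref{stationary} follows from \eqref{flat}.
\end{proof}

\section{Two inequalities and the conclusion of the proof}\label{sec:end}

Let $W\sim\epsilon^{1.1}R_1$ be a power of two. Apply Proposition \ref{law} to $(W,R_1)$ and $(W,R_2)$ with the same $\theta$, and put $\Theta=\Theta_\theta\cap[0,W]$. Let $\chi$ be the function in Lemma \ref{localMann} with $\zeta=\rho/4$.

\subsection{Passing to an exact inclusion}
Fix $i\in\{1,2\}$ and $R=R_i$, with the corresponding sets $A,B$. Property (iii) and the number $|A|-|B|$ are unchanged if $(A,B)$ is replaced by
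\[ \big(R-([0,R]\setminus B),\ R-([0,R]\setminus A)\big). \]
By (iv), this replaces the pattern by its reflected complement. It turns the distribution of $\gamma$ into that of $1-\gamma$, and so exchanges $x_0$ and $x_1$. It preserves \eqref{freeband} and \eqref{stationary}, up to boundary errors $\oo$. I may therefore assume that $x_0=\rho\ge x_1$ if $i=1$, and $x_0\ge\rho=x_1$ if $i=2$.

Let $G(x)$ be the proportion of $[0,R]$ on which $\gamma>x$ (or $1-\gamma>x$, if the replacement was made). Then $\int_0^1G=b_i+O(\epsilon)$, where $b_i\in\{b,1-b\}$. Note that $b_1+b_2\ge t_*$.

Add $[R,R+W]$ to $A$. Split $[0,R]$ into intervals $I$ of length $\sim\epsilon^{-1.05}W$, and write
\[ B_I=B\cap I,\qquad A_I=A\cap(I+[0,W]),\qquad e_I=\int_\Theta|(B_I+w)\setminus A|\,dw. \]
By (ii) and (iii),
\[ \sum_I(|A_I|-|B_I|)\le(1+\oo)\epsilon R,\qquad\sum_Ie_I\le\eta RW. \]
Also $|A_I|-|B_I|\ge-e_I/|\Theta|$ for each $I$. So, in any family of intervals $I$ covering $(1-\oo)R$ of $[0,R]$, some member has $|A_I|-|B_I|\le(1+\oo)\epsilon|I|$.

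Choose such an $I$ among those intervals for which $e_I\le\sqrt\eta\,W|I|$, and for which $1_B$ satisfies the following estimates with errors $\oo$, in the mean over $I$:
\begin{itemize}
\item \eqref{freeband}, averaged over $y\in[0,m']$;
\item \eqref{stationary}, for the $O(1/\rho)$ functions $\varphi(x)=\min\{(x-j\rho/4)_+,\rho/4\}$, $j\in\mathbb Z$, which are non-constant on $[0,1]$.
\end{itemize}
By (iv) and Markov's inequality, these intervals do cover $(1-\oo)R$. Then apply Lemma \ref{removal} to $B_I$, $\Theta$ and $(I+[0,W])\setminus A$, after translating $I$ to the origin.

Do this for both values of $i$, and intersect the two resulting subsets of $\Theta$. One obtains a single set $T\subset[0,W]$ with
\begin{equation}\label{sizeT} |T|\ge(\alpha-\epsilon^7)W. \end{equation}
For each $i$ one also obtains an interval $I$ and sets, again called $B\subset I$ and $A$, such that
\begin{equation}\label{exact} B+T\subset A,\qquad|A|\le|B|+(1+\oo)\epsilon|I|. \end{equation}
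Write
\[ \beta=(1_B)_{m'},\qquad a=(1_A)_{m'},\qquad\sigma=(\chi\circ(1_B)_m)_{m'}. \]
The deletions affect the two listed estimates only by $\oo$. The first estimate gives
\begin{equation}\label{T2} \int_I|\sigma-\chi\circ\beta|\le\oo|I|. \end{equation}
The second gives, for all $v\in I$ outside a set of measure $\oo|I|$, and for all $x$,
\begin{equation}\label{T3} G(x+\tfrac\rho2)-\tfrac\rho2\le\frac{|\{v'\in[v,v+M]:\beta(v')>x\}|}M\le G(x-\tfrac\rho2)+\tfrac\rho2. \end{equation}
Let $G_I(x)$ be the proportion of $I$ on which $\beta>x$. Averaging \eqref{T3} yields
\begin{equation}\label{T4} G(x+\tfrac\rho2)-\rho\le G_I(x)\le G(x-\tfrac\rho2)+\rho,\qquad\int_0^1G_I=b_i+O(\rho). \end{equation}

\subsection{Mann's theorem at two scales}
Split $[0,W]$ into dyadic intervals of length $m_1\sim\epsilon^{-0.2}m\sim\epsilon^{1.2}m'$. Let $\tau(w)$ be the density of $T$ in the interval containing $w$, and put
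\[ \lambda(y):=|\{w\in[0,W]:\tau(w)\ge y\}|/W. \]
These two functions do not depend on $i$. Define also
\[ I^\circ:=\{v\in I:\tfrac\rho2\le\beta(v)\le1-\tfrac\rho2\},\qquad X:=\{x:G(x+\rho)\ge\rho,\ G(x-\rho)\le1-\rho\}. \]

\begin{lemma}\label{twoD}
Let $y\colon[0,\infty)\to[0,\min\{\max\tau,3\epsilon\}]$ be non-decreasing, and positive on $(0,\infty)$. Then
\[ \frac1{|I|}\int_{I^\circ}y(\beta(v))\,dv+\int_X\min\{\lambda(y(x)),3\epsilon\}\,dx\le(1+\oo)\epsilon. \]
\end{lemma}

\begin{proof}
Let $v\in I$ and $\tau(w)>0$. Apply Lemma \ref{localMann} to $B\cap[v,v+m']$ and to the part of $T$ in the $m_1$-interval containing $w$, with averaging length $m$. The sum of these two sets lies in $A\cap[v+w-m_1,v+w+m'+m_1]$. Hence
\begin{equation}\label{micro} a(v+w)\ge\beta(v)+\min\{\tau(w),3\epsilon\}\,\sigma(v)-\oo\epsilon. \end{equation}

Put $\tilde\beta=\beta+y(\beta)\sigma$. For $x>0$, let
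\[ S_x=\{v\in I:\tilde\beta(v)>x\},\qquad T_x=\{w:\tau(w)\ge y(x)\}\ne\emptyset. \]
I claim that $S_x+T_x\subset\{a>x-\oo\epsilon\}$. Let $v\in S_x$ and $w\in T_x$. If $\beta(v)>x$, the claim is immediate from \eqref{micro}. Otherwise $y(\beta(v))\le y(x)\le\tau(w)$, and \eqref{micro} gives $a(v+w)\ge\tilde\beta(v)-\oo\epsilon$.

Thus $|\{a>x-\oo\epsilon\}|\ge|S_x|$ for all $x>0$. Suppose that $x\in X$. Within $I$ one has $\{\beta>x\}\subset S_x\subset\{\beta>x-\rho/2\}$. So \eqref{T3} shows that $\chi\circ(1_{S_x})_M=1$ on $I$, outside a set of measure $\oo|I|$. Apply Lemma \ref{localMann} again, with $J=[0,W]$ and averaging length $M$:
\[ |\{a>x-\oo\epsilon\}|\ge|S_x|+\min\{\lambda(y(x)),3\epsilon\}|I|-\oo\epsilon|I|. \]
Integrating in $x$,
\[ |A|=\int a\ge\int_I\beta+\int_Iy(\beta)\sigma+|I|\int_X\min\{\lambda(y(x)),3\epsilon\}\,dx-\oo\epsilon|I|. \]
Here $\int_I\beta\ge|B|-m'\ge|B|-\oo\epsilon|I|$. Now use \eqref{exact}, \eqref{T2} and the fact that $\chi\circ\beta=1$ on $I^\circ$.
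\end{proof}

\subsection{Concluding the proof}
By \eqref{T4} and the values of $x_0,x_1$, the two times have the following features.
\begin{itemize}
\item For $i=1$, one has $|I\setminus I^\circ|\lesssim\rho|I|$. The set $X$ contains every $x\ge2\rho$ with $G(x+\rho)\ge\rho$, and hence $\int_XG_I\ge b_1-O(\rho)$.
\item For $i=2$, one has $X\supset[2\rho,1-2\rho)$. The set where $\beta>1-\rho/2$ has measure $\lesssim\rho|I|$ in $I$, and hence $\int_{I^\circ}\beta\ge(b_2-O(\rho))|I|$.
\end{itemize}
First apply Lemma \ref{twoD} with constant functions. For $i=1$ and $y=\min\{\max\tau,3\epsilon\}$, it gives $\tau\le2\epsilon$. For $i=2$ and $y$ equal to the least positive value of $\tau$, it gives $\lambda\le2\epsilon$ on $(0,\infty)$. So the truncations at $3\epsilon$ can be dropped.

Let $\ell$ be the left-continuous non-increasing rearrangement of $z\mapsto\tau(Wz)$ on $[0,1]$, with $\ell(0)=\max\tau$. Then $\lambda(\ell(z))\ge z$. Let
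\[ \xi:=\sup\{z:\ell(z)\ge z\}\in(0,2\epsilon],\qquad V_1:=\int_0^\xi\ell,\qquad V_2:=\int_0^\xi\lambda. \]
The region under the graph of $\ell$ has area $|T|/W$. It contains the square $[0,\xi]^2$, and it misses the quadrant above and to the right of $(\xi,\xi)$. Therefore
\begin{equation}\label{area} |T|/W=V_1+V_2-\xi^2. \end{equation}

For $i=1$, apply Lemma \ref{twoD} with $y(x)=\ell(\xi G_I(x))$. If $v$ is uniform in $I$, then $G_I(\beta(v))$ is stochastically at most a uniform variable on $[0,1]$. So the first term in the lemma is at least $\int_0^1\ell(\xi z)\,dz-O(\rho\epsilon)$. The second term is at least $\xi\int_XG_I$. Thus
\begin{equation}\label{first} V_1/\xi+b_1\xi\le(1+O(\rho))\epsilon. \end{equation}

For $i=2$, take $y(x)=\xi\min\{x,1\}$. The first term is at least $\xi(b_2-O(\rho))$. The second is at least $\int_0^1\lambda(\xi x)\,dx-O(\rho\epsilon)$. Thus
\begin{equation}\label{second} V_2/\xi+b_2\xi\le(1+O(\rho))\epsilon. \end{equation}

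Combine \eqref{sizeT} with \eqref{area}--\eqref{second}, and recall that $b_1+b_2\ge t_*$. This gives
\[ \alpha-\epsilon^7\le2(1+O(\rho))\epsilon\xi-(1+t_*)\xi^2\le(1+O(\rho))\frac{\epsilon^2}{1+t_*}. \]
Since $\rho=\epsilon^c$, letting $\alpha\nearrow\Hd E_s(K)$ completes the proof of Theorem \ref{main}. \qed

\end{document}
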